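# The Nonlinear Stability of the Static Dust Ball and the Origin of Its Discrete Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proposed that a Planck length and a Planck time turn the collapsing Oppenheimer–Snyder dust ball into a static ball. Exact static dust balls are now known in covariant theories with a fundamental length, but perturbed dust develops shell crossings, beyond which smooth solutions say nothing. We solve the spherical stability problem for a class of four-dimensional quasi-topological theories that includes the Hayward theory. Every bound dust ball, of any mass and density profile, has a continuation through all its shell crossings for all advanced time, with bounded mean density. The static ball uniquely maximizes the rest mass at given gravitational mass, and a perturbation of size $\varepsilon$ stays of size $C\varepsilon$ forever. A bound ball stays smooth forever only if it is static in a discrete time. Finally, we construct a theory with stable static balls of every mass, all sharing one time quantum.

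**PACS numbers.** 04.20.Dw, 04.20.Ex, 04.40.Dg, 04.50.Kd

## 1. Introduction

Oppenheimer and Snyder showed in 1939 that a homogeneous ball of dust collapses to a singularity [1]. Chen argued that quanta of length and time resist this collapse and leave a static ball [2]. Since then, a fundamental length has been built into definite field equations, both in loop quantum gravity [3] and in quasi-topological gravity [4–6]. In these theories a homogeneous ball bounces [3,7], and in the latter it can also remain at rest [8]. However, a mechanism that resists collapse must also work for inhomogeneous dust, whose layers collide. We therefore develop a theory of weak solutions that allows arbitrarily many collisions. With it we prove that no bound dust ball collapses to its centre (Theorem 1) and that the static ball is nonlinearly stable (Theorem 2). We then derive the discrete time that was postulated in [2] (Theorem 3), and obtain stable static balls of all masses (Theorem 4). Spherical symmetry is assumed throughout.

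## 2. The problems of the known dust ball solutions

Three problems remain in the earlier work.

Firstly, the ball of [2] is the Oppenheimer–Snyder cycloid $b=(1+\cos\eta)/2$ sampled at $\eta=2n\pi$. The singularities at $\eta=(2n+1)\pi$ are skipped, and no equation removes them. The surface of an exactly static dust ball is a geodesic of constant radius. This requires $\partial_r g_{tt}=0$ there, which never happens in the Schwarzschild metric. An exact solution must therefore depart from Schwarzschild near the ball, and we shall not retain the radius $4GM$ of [2].

Secondly, the existence of a static ball does not show that it resists collapse. Pressureless stars were found in Eddington-inspired gravity [9]. In quasi-topological gravity they are the zero-pressure members of the constant-density stars of Bueno, Hennigar, Murcia and Vicente-Cano [8]. We know of no proof that such a ball is nonlinearly stable.

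Thirdly, shell crossing is common in bouncing models [10,11], so a stability theorem needs solutions that go past it. Continuations based on conservation laws in a chosen gauge were given in [12,13], and continuations by a thin shell were studied in [14,15]. The closest rigorous result is that of Smith [16]. In Einstein gravity he continues collapsing dust past any non-degenerate first shell crossing by a thin shell. His developments contain finitely many shells, and the area radius tends to zero at their first singularities. Oscillating dust needs a continuation for infinite time, with no condition on the type or number of crossings.

The next section supplies this continuation. Its approximation scheme is the sticky particle method of Newtonian gas dynamics [17,18].

## 3. Weak solution theory of dust with a fundamental length

### 1) The field equations

Set $G$, the speed of light and the fundamental length $\ell$ equal to 1. For $ds^2=g_{AB}dx^Adx^B+r^2d\Omega^2$, the quasi-topological equations are

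$$\nabla^Ar\nabla_Ar=f(r,m),\qquad \nabla_A\nabla_Br=\tfrac12f_r\,g_{AB}+2\pi r^2f_m\,(T_{AB}-g_{AB}T^C{}_C),\tag{1}$$

together with conservation of the stress tensor. The subscripts $r,m$ denote partial derivatives of

$$f(r,m)=1-r^2\psi(2m/r^3)=1+y^2V(r/y),\qquad y=y(m)=(2m)^{1/3},\qquad V(x)=-x^2\psi(x^{-3}).\tag{2}$$

The first equation in (1) defines the mass $m$. The second is the four-dimensional field equation given by Eq. (16) of [19], whose characteristic function is $h=\psi^{-1}$. Covariant actions are given in [5,6]. In vacuum $m$ is constant and $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$. Einstein gravity is $\psi(s)=s$.

We use two hypotheses.

**(A)** $\psi$ is smooth and bounded on $[0,\infty)$, with $\psi(0)=0$, $\psi'(0)=1$, $\psi'>0$ and $\psi''\le0$.

**(B)** $V'$ has exactly one zero $x_*$, and $V''(x_*)>0$.

This section needs only (A). Since $0\le s\psi'\le\psi$, it gives

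$$1-Cr^2\le f\le1,\qquad |f_r|\le Cr,\qquad -2/r\le f_m<0,\qquad f_{mm}\ge0.\tag{3}$$

Here and below, $c$ and $C$ are positive constants that may change from line to line. Also $V<0$, and $V\to0$ as $x\to0$ or $x\to\infty$. Put $\kappa=-\min V$.

The Hayward metric [20] corresponds to $\psi_H=s/(1+s)$. It satisfies (A) and (B), with $x_*^3=2$, $\kappa=2^{2/3}/3$ and $V''(x_*)=2/3$.

Consider dust of density $\rho$ with proper time $\tau$. Let $u=dr/d\tau$, and let $E$ be the derivative of $r$ along the outward unit normal to the flow. Equation (1) implies

$$\nabla_Am=4\pi r^2(T_{AB}-g_{AB}T^C{}_C)\nabla^Br,\qquad E^2=f+u^2,\qquad du/d\tau=-\tfrac12f_r.\tag{4}$$

Thus $m$ and $E$ are constant along the flow. We use the coordinates

$$ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2,$$

which remain regular when horizons form. Label each layer by its initial mass $a\in(0,M]$. Define $q=(N\,dv/d\tau)^{-1}>0$, and define the radial momentum density $p$ by $p\,da=4\pi r^2\rho\,q^{-2}dr$. The rest mass element is then $pq\,da$, and

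$$u=\tfrac12(f/q-q),\qquad E=\tfrac12(f/q+q)=u+q.\tag{5}$$

The $r$ component of the first equation in (4) and the $rr$ component of (1) become

$$\partial_am=\tfrac12p(f+q^2)=pqE,\qquad \partial_a\ln N=-\tfrac12pf_m,\qquad m(v,0)=0,\quad N(v,M)=1.\tag{6}$$

The equations of motion become

$$\partial_vr=\tfrac12N(f-q^2),\qquad \partial_v\ln p=-\tfrac12Nf_r.\tag{7}$$

Conversely, take a smooth solution of (6) and (7) with $m=a$ and $\partial_ar>0$. The first equation in (4) holds, and it is the contraction of the tensor equation (1) with $\nabla r$. The $rr$ component of (1) also holds. Since $\nabla r$ and $\partial_r$ are independent, all of (1) follows. Differentiating $q^2=2/p-f$ gives $\partial_v\ln q=\tfrac12Nf_r$. Hence $pq=1/E$ is conserved and $du/d\tau=-\tfrac12f_r$. By (1), the flow is then geodesic.

### 2) Bound data and weak solutions

*Data* consist of a positive nondecreasing function $r_0(a)$ and a positive function $q_0(a)$ that is continuous almost everywhere. They determine $u_0,E_0$ by (5) with $m=a$, and $p_0=1/(q_0E_0)$. We call the data *bound* if, for some $c,k>0$ and all $a$,

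$$q_0\ge c,\qquad E_0\ge c,\qquad 1/E_0\ge1+k\,y(a)^2.\tag{8}$$

The last condition says that every layer moves below its escape speed, with the natural scaling at a regular centre. No smallness is required.

A *weak solution* is a set of measurable functions $r,p,q,N>0$ and $m\ge0$ of $(v,a)$ with the following properties.

- The radius $r$ is nondecreasing in $a$.
- On bounded intervals of $v$, the functions $r$, $p^{\pm1}$, $q^{\pm1}$ and $N^{\pm1}$ are bounded.
- Equation (6) holds in integrated form for almost every $v$. Equation (7), integrated from the data, holds for almost every $a$.
- For almost every $v$ and every continuous $\varphi\ge0$,

$$\int_0^M\varphi(r)\,(\partial_am-1)\,da=0,\qquad \int_0^M\varphi(r)\,(pq-p_0q_0)\,da\ge0.\tag{9}$$

A *shell* is a maximal interval of labels, with ends $a_-<a_+$, on which $r(v,\cdot)$ is constant. Since $r(v,\cdot)$ is injective outside the shells, (9) means

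$$\int_{a_-}^{a_+}\partial_am\,da=a_+-a_-,\qquad \mu:=\int_{a_-}^{a_+}pq\,da\ge\int_{a_-}^{a_+}\frac{da}{E_0}\tag{10}$$

on each shell, together with $\partial_am=1$ and $pq\ge1/E_0$ almost everywhere else. In particular $m=a$ except inside shells. Thus collisions conserve gravitational mass and may convert kinetic energy into rest mass.

The metric at $(v,R)$ is given by the values of $m$ and $N$ at the label $\sup\{a:r(v,a)<R\}$, taken as $0$ if this set is empty.

### 3) Properties of shells

***a*. Structure**

**Lemma 1.** *For almost every $v$, both $\alpha=Nq$ and $u$ are constant on each shell. In the variable $\Pi=\int_{a_-}^ap\,da\in[0,P]$,*

$$\frac{dm}{d\Pi}=\tfrac12(f+q^2),\qquad \frac{dq}{d\Pi}=\tfrac12f_m\,q,\qquad m(0)=a_-,\quad m(P)=a_+.\tag{11}$$

*Proof.* Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. By Fubini's theorem, $w=\partial_vr$ is therefore constant on each shell for almost every $v$.

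On a shell, (6) gives $\partial_a(Nf)=\tfrac12pf_mNq^2$. So $Nq^2=Nf-2w$ has logarithmic derivative $\tfrac12pf_m$, which is opposite to that of $N$. Hence $Nq$ and $u=w/(Nq)$ are constant, and (11) follows from (6). ∎

Since $\alpha=d\tau/dv$, a shell is timelike and has the same induced metric from both sides. Across it we have $dE=dq=\tfrac12f_m\,d\mu$, so

$$\mu=r\int_{E_+}^{E_-}h'\!\left(\frac{1+u^2-E^2}{r^2}\right)dE .$$

This is the covariant junction condition of the theory [19,21]. For $\psi(s)=s$ it is Israel's condition $\mu=r(E_--E_+)$.

***b*. Merging**

**Lemma 2.** *Fix $r,P>0$ and $0\le a_-<a_+$. Suppose that a Lipschitz function $\tilde m\ge0$ on $[0,P]$ runs from $a_-$ to $a_+$ and satisfies $\tilde m'=\tfrac12(f(r,\tilde m)+\tilde q^2)$ with $\tilde q>0$. Then (11) has exactly one solution with $q>0$. This solution persists and varies smoothly under small changes of $(r,P)$, and*

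$$\int_0^Pq\,d\Pi\ \ge\ \int_0^P\tilde q\,d\Pi .$$

*Proof.* Solve the differential equations (11) from $m(0)=a_-$ and $q(0)=q_->0$. By (3), the solution exists on $[0,P]$, with $m\ge0$ and $q_-e^{-P/r}\le q\le q_-$.

As $q_-\to\infty$, we have $m(P)\to\infty$. As $q_-\to0$, $m$ tends to the solution of $m'=f/2$, which ends below $a_+$ by comparison with $\tilde m$. The derivatives $(\xi,\eta)$ of $(m,q)$ with respect to $q_-$ satisfy

$$\xi'=\tfrac12f_m\xi+q\eta,\qquad \eta'=\tfrac12f_{mm}q\,\xi+\tfrac12f_m\eta,\qquad (\xi,\eta)(0)=(0,1).$$

The off-diagonal coefficients are nonnegative, so $\eta>0$ and $\xi(P)>0$. This gives existence, uniqueness and smooth dependence.

Put $z=\tilde m-m$. Since $f$ is convex in $m$,

$$\tilde q-q\le\frac{\tilde q^2-q^2}{2q}\le\frac{z'}{q}-\frac{f_mz}{2q}=\Big(\frac zq\Big)'.$$

As $z$ vanishes at both ends, integration gives the inequality. ∎

For a variation through solutions of (11), the same computation gives $\delta q=(\delta m/q)'-f_r\,\delta r/(2q)$. At the outer end, $\delta m(P)=\delta a_+-q_+E_+\delta P$. Therefore

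$$\delta\mu=-u\,\delta P-\delta r\int_0^P\frac{f_r}{2q}\,d\Pi+\frac{\delta a_+}{q_+}-\frac{\delta a_-}{q_-}.\tag{12}$$

As a check, let the shell absorb from outside a layer of rest mass $\delta\tilde\mu$ with values $\tilde q,\tilde E$. Then $\delta a_+=\tilde E\,\delta\tilde\mu$ and $\delta P=\delta\tilde\mu/\tilde q$. Equation (12) gives $\delta\mu=\tfrac12(\tilde q/q_++q_+/\tilde q)\,\delta\tilde\mu$. The coefficient is the relative Lorentz factor, as energy conservation in the frame of the shell requires.

***c*. Confinement**

**Lemma 3.** *There are $c_1,c_2>0$, depending only on $\psi$, $k$ and $M$, such that every weak solution with bound data satisfies, almost everywhere,*

$$c_1\,y(a)\le r(v,a)\le c_2\,y(M).\tag{13}$$

*Proof.* Take a shell and put $Y=y(a_+)$. It suffices to bound $r/Y$ above and below. Note that each set $\{V\le-c\}$ is compact in $(0,\infty)$. By (11), $E=u+q$ decreases outward across the shell.

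If $E_+\le0$, then $f(r,a_+)=q_+(2E_+-q_+)<0$. So $V(r/Y)<-y(M)^{-2}$, which gives the bounds.

If $E_+>0$, then $m$ increases across the shell and $pq\,da=dm/E$. The mean of $y^2$ over $[a_-,a_+]$ is at least $\tfrac35Y^2$. By (8) and (10), some $m\in[a_-,a_+]$ has $1/E\ge1+\tfrac35kY^2$. For this $m$, with $y=y(m)\le Y$,

$$y^2V(r/y)\le E^2-1\le E-1\le-k'Y^2,\qquad k'=\frac{3k}{5+3k\,y(M)^2}.$$

Hence $V(r/y)\le-k'$ and $y^2\ge k'Y^2/\kappa$, which again gives the bounds.

Outside the shells the last argument applies directly, with $m=a$. ∎

### 4) Global existence and the relation to smooth solutions

**Theorem 1.** *Assume (A). All bound data, of any mass, have a weak solution for $0\le v<\infty$. If the data have a smooth solution up to some time, the weak solution can be chosen to agree with it until then. In every weak solution, the mass within radius $R$ is at most $R^3/(2c_1^3)$ at all times.*

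*Proof.* The last statement follows from Lemma 3 and the continuity of $r$ in $v$. We construct the solution in four steps.

*Step 1: finitely many shells.* Put $a_j=M(1+1/n)^{-j}$ for $0\le j\le n^2$, and $\delta_n=a_{n^2}$, so that $\delta_n\to0$. On $(a_{j+1},a_j]$, replace $r_0$ and $q_0$ by their values at $a_j$, keeping $m=a$.

Condition (8) implies $r_0\ge cy$, as in Lemma 3. By (3), $f$ then differs from its value at $a_j$ by at most $Cy^2/n$. So for large $n$ the new data satisfy (8) with constants independent of $n$. They converge almost everywhere to the given data.

We solve on $(\delta_n,M]$ with $m(v,\delta_n)=\delta_n$, which is a closed problem. At $v=0$, apply Lemma 2 to each interval of constant radius, leaving $p$ unchanged.

The pairs $(r_i,P_i)$ of the shells determine $m$ and $q$ through (11). They also determine the constants $\alpha_i$, because $N=\alpha_i/q$ is continuous in $a$ and equals 1 at $a=M$. Each $u_i$ is constant across its shell, since $u$ is a first integral of (11). Evolve the pairs by the smooth system

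$$\frac{dr_i}{dv}=\alpha_iu_i,\qquad \frac{dP_i}{dv}=-\alpha_i\int_0^{P_i}\frac{f_r}{2q}\,d\Pi.\tag{14}$$

The second equation, with $P_i$ replaced by $\Pi(v,a)$, determines $\Pi$ for each label. Then $p=\partial_a\Pi$ satisfies (7). By (12) and (14), each $\mu_i$ is constant.

When neighbouring shells meet, merge them by Lemma 2, again leaving $p$ unchanged. This does not decrease the rest mass. So (6), (7) and (10) hold as long as the solution exists, and the proof of Lemma 3 applies.

*Step 2: bounds.* Fix $v_1<\infty$. For $v\le v_1$, the following constants are independent of $n$.

Since $f_m<0$, we have $N\le1$. By (3), (7) and (13), $c\le p\le C$. Then

$$0\le\partial_a\ln N\le p/r\le Ca^{-1/3},$$

so $N\ge c$. Since $Nq$ is constant on a shell, $q$ varies across it by a bounded factor.

On a shell the mean of $pq$ is at least 1, and the mean of $\tfrac12p(f+q^2)$ equals 1. As $f$ is bounded, it follows that

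$$c\le q\le C,\qquad |\partial_am|\le C.$$

Thus $r_i$, $P_i$ and the value $q_-$ of each shell stay in a compact subset of $(0,\infty)^3$. Every limit point still solves (11), so (14) continues until the next merger. There are only finitely many mergers. The approximate solutions therefore exist for all $v$.

*Step 3: the limit.* We pass to subsequences freely, using a diagonal argument in $v_1$ and in $\delta>0$. Labels below $\delta_n$ contribute $o(1)$ to all the integrals.

The functions $r^n$ and $\ln(p^n/p_0^n)=-\tfrac12\int_0^vN^nf_r\,dv$ are uniformly Lipschitz in $v$. They have uniformly bounded variation in $a\in[\delta,M]$, because $r^n$ is monotone and $m^n,N^n$ are uniformly Lipschitz there. By Helly's theorem at rational $v$, they converge everywhere. Hence $r^n\to r$, and for each $v$, $p^n\to p$ almost everywhere and in $L^1$.

Let $a^n_\pm(v,a)$ be the ends of the shell containing $a$. These functions are monotone in $a$. They are also monotone in $v$, since shells only grow. So they have uniformly bounded variation in $(v,a)$ and converge almost everywhere to limits $a_\pm$. There are two cases.

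- *Where $a_-<a_+$.* The quantities $P^n$, $\Pi^n$ and $r^n$ converge. Every limit point of $q^n_-$ gives a solution of the limiting problem (11), and this solution is unique by Lemma 2. So $m^n$ and $q^n$ converge.

- *Where $a_-=a_+=a$.* Here $m^n\to a$, and the oscillation of $f+(q^n)^2$ over the shell tends to zero by Step 2. Averaging over shells is a contraction in $L^1$. On the present set, the averages of a continuous function converge to that function. Approximating $p(v,\cdot)$ in $L^1$ by continuous functions, we find that the shell averages of $p^n$ tend to $p$ in $L^1$ on this set, and hence almost everywhere along a subsequence. The first equation in (10) now gives $(q^n)^2\to2/p-f(r,a)$.

By (6), $N^n$ converges as well. Dominated convergence then yields (9) and the integrated forms of (6) and (7).

*Step 4: agreement with a smooth solution.* A smooth solution on $[0,v_1)$ is a weak solution without shells, and it obeys the bounds of Step 2. So $r$, $p$ and $q^2=2/p-f$ converge uniformly as $v\to v_1$. Since $E=1/(pq)$ is conserved, the limits are bound data. We start the construction from them. ∎

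## 4. A stable static ball and its discrete time

From now on we assume both (A) and (B).

### 1) The static ball

Use $y\in[0,y(M)]$ as a comoving label and write $r=y\,x(\tau,y)$. By (4), a smooth ball with $E>0$ is given by

$$ds^2=-d\tau^2+\frac{J^2dy^2}{1+y^2e(y)}+y^2x^2d\Omega^2,\qquad \ddot x=-\tfrac12V'(x),\qquad \rho=\frac{3}{8\pi x^2J},\tag{15}$$

where $e=\dot x^2+V(x)$ and $J=\partial_yr=x+y\,\partial_yx$. Shell crossing is the vanishing of $J$.

The surface is a radial geodesic of the vacuum metric of mass $M$, with the same $r(\tau)$ and $E$. The induced metrics and second fundamental forms therefore agree, and the ball joins the vacuum without a surface layer.

The ball is static exactly when $x\equiv x_*$. Then

$$r=x_*y,\qquad \rho=\frac{3}{8\pi x_*^3},\qquad E=E_*:=\sqrt{1-\kappa y^2},\qquad M<M_*:=\frac1{2\kappa^{3/2}}.\tag{16}$$

This is the zero-pressure star of [8]. In the Hayward theory, $\rho=3/(16\pi)$ and $M_*=3\sqrt3/4$. Writing $M=M_*\sin^3\chi$ with $0<\chi<\pi/2$, its rest mass is

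$$\mu_*=\int_0^M\frac{dm}{E_*}=\tfrac32M_*(\chi-\sin\chi\cos\chi).$$

### 2) Stability

The use of binding energy to test stability is classical [22]. Here it gives a global inequality that survives collisions. Let $\mu_0=\int_0^Mda/E_0$ be the initial rest mass, and write $y=y(a)$.

**Theorem 2.** *Let $M<M_*$. There are constants $C,\varepsilon_0>0$, depending only on $\psi$ and $M$, with the following properties.*

*(i) For all bound data, every weak solution satisfies, for almost every $v$,*

$$\int_0^M\min\{(r-x_*y)^2+u^2,\ y^2\}\,da\le C(\mu_*-\mu_0).\tag{17}$$

*In particular $\mu_0\le\mu_*$, with equality only for the static ball.*

*(ii) Suppose that $|r_0-x_*y|+|u_0|\le\varepsilon y$ for all $a$, with $\varepsilon\le\varepsilon_0$. Then a global weak solution exists, and every weak solution satisfies*

$$|r-x_*y|+|u|\le C\varepsilon y\tag{18}$$

*for almost all $(v,a)\in[0,\infty)\times(0,M]$. For almost every $v$, each shell has mass $a_+-a_-\le C\varepsilon a_+$.*

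The theorem covers every mass for which the static ball (16) exists. It places no condition on derivatives of the perturbation.

*Proof.* Define

$$D(v,a)=\frac1{E_*}-\frac1{\sqrt{f(r,a)+u^2}},$$

and let $D_0$ be its value for the data. We have

$$f(r,a)+u^2-E_*^2=y^2\,[V(r/y)+\kappa]+u^2.$$

Hypothesis (B) and the limits of $V$ give $V(x)+\kappa\ge c\min\{(x-x_*)^2,1\}$. Since $c\le E_*\le1$ and $y\le y(M)$, it follows that

$$D\ge c\min\{(r-x_*y)^2+u^2,\ y^2\}.\tag{19}$$

On a shell $f(r,a_+)>0$, so $E_+>0$ by (5), and $E>0$ throughout. Thus $m$ increases through $[a_-,a_+]$ while $r$ and $u$ stay constant. Hence

$$\mu=\int_{a_-}^{a_+}\frac{dm}{\sqrt{f(r,m)+u^2}}.$$

Condition (10) becomes

$$\int_{a_-}^{a_+}D\,da\le\int_{a_-}^{a_+}D_0\,da,\tag{20}$$

and $D\le D_0$ almost everywhere outside the shells. Adding these inequalities gives $\int_0^MD\,da\le\mu_*-\mu_0$. With (19), this proves (i).

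For (ii), Taylor expansion gives $E_0^2=E_*^2+O(\varepsilon^2y^2)$. So the data are bound when $\varepsilon$ is small, Theorem 1 applies, and $D_0\le C\varepsilon^2y^2$. Outside the shells, (18) follows at once from (19).

Now take a shell, put $Y=y(a_+)$, and divide its label interval into six equal parts. By (20), the fourth part contains a label $b_1$, and the sixth a label $b_2$, at which $D\le C\varepsilon^2Y^2$. At both labels $y\ge2^{-1/3}Y$. For small $\varepsilon$, the minimum in (19) must therefore be its first entry, so

$$|r-x_*y(b_i)|+|u|\le C\varepsilon Y,\qquad i=1,2.$$

The radius is the same at $b_1$ and $b_2$. Since $dy/da\ge Y/(3a_+)$ on the shell,

$$\frac{Y}{3a_+}\cdot\frac{a_+-a_-}{6}\le y(b_2)-y(b_1)\le C\varepsilon Y.$$

This is the bound on the mass of the shell. It implies that $y$ varies by at most $C\varepsilon Y$ across the shell, and (18) follows there too. ∎

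Part (ii) also gives stable evolutions in the theory (1) whose vacuum is the loop quantum gravity metric of [3], where the fundamental length comes from the discrete area spectrum. In suitable units that metric has $\psi=s-s^2$, and the static ball lies at $s=1/4$. For $s>1/3$, redefine $\psi$ by continuing $s\psi'$ smoothly as a positive decreasing function with $\int^\infty\psi'\,ds<\infty$. Then (A) and (B) hold. By (18), the solutions have $s\le1/4+C\varepsilon$, so they never meet the redefinition.

### 3) The time quantum

Consider a smooth ball (15) of any mass, with $e<0$ and initially $J>0$ on $[0,y(M)]$. Each layer oscillates in the well of $V$ with a period $\Theta(e)$. The function $\Theta$ is smooth on $(-\kappa,0)$ and extends continuously to $\Theta(-\kappa)=2\pi\sqrt{2/V''(x_*)}$.

Following the idea of [2], we call the ball *static in discrete time* if $\Theta(e(y))$ is a constant $\tau_0$. Its state is then the same at all times $\tau=n\tau_0$.

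The fact that unequal periods cause crossing goes back to Dawson's work on cold plasmas [23]. It was made rigorous for the Euler–Poisson equations, see [24,25], and we adapt that argument.

**Theorem 3.** *(i) The ball is smooth for all $\tau\ge0$ if and only if it is static in discrete time and $J>0$ for $0\le\tau\le\tau_0$. Its curvature is then bounded.*

*(ii) All smooth data $(x,\dot x)$ in some $C^1$ neighbourhood of the static ball give balls that are smooth forever if and only if $\Theta$ is constant near $-\kappa$. In that case they stay $C^1$-close to the static ball.*

*(iii) If $\psi$ is real analytic, a ball that is smooth forever has constant $e(y)$.*

*Proof.* (i) Write $t(y)=\Theta(e(y))$. Where $e>-\kappa$, differentiate the identity $x(\tau+nt(y),y)=x(\tau,y)$ with respect to $y$. This gives

$$J(\tau+nt(y),y)=J(\tau,y)-n\,y\,t'(y)\,\dot x(\tau,y).\tag{21}$$

Since $\dot x$ takes both signs, positivity of $J$ for all $n$ forces $t'(y)=0$ for $y>0$. So $t$ is locally constant where $e>-\kappa$, and it equals $\Theta(-\kappa)$ elsewhere. A continuous function on an interval that takes only countably many values is constant.

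Conversely, if $t\equiv\tau_0$, then $x$ and $J$ are periodic, so they are bounded above and below by positive constants. Up to sign, the nonzero curvature components of (15) in the comoving orthonormal frame are

$$\frac V{x^2},\qquad \frac{V'}{2x},\qquad \frac{V'}{2x}+\frac{2V-xV'}{2xJ},\qquad \frac{V'+(J-x)V''}{2J}.$$

All of them are bounded.

(ii) If $\Theta$ is constant near $-\kappa$, all nearby solutions have the same period. Continuous dependence in $C^1$ over one period keeps them close to the static ball, and in particular keeps $J$ close to $x_*$.

For the converse, take the data $x=x_*$, $\dot x=\varepsilon y^2$. Then $e=-\kappa+\varepsilon^2y^4$ fills an interval starting at $-\kappa$. By (i), $\Theta$ is constant on it.

(iii) Here $\Theta$ is analytic on $(-\kappa,0)$, because it is the return time of an analytic flow to a transversal. As $e\to0$, the outer turning point goes to infinity while $\dot x^2\le\kappa$, so $\Theta\to\infty$. The level sets of $\Theta$ are therefore countable. By (i) and continuity, $e$ is constant. ∎

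By (iii), arbitrarily small perturbations of the Hayward ball do produce shell crossings. So Theorem 2 could not have been stated for smooth solutions alone.

### 4) Stable static balls of every mass

We call a static ball *smoothly stable* if it has the property in Theorem 3(ii).

Equation (1) makes sense for any smooth $f$ with $f_m<0$. It is then the field equation of a two-dimensional Horndeski theory [26], and such theories are spherical reductions of covariant four-dimensional ones [27]. We use this wider class to remove the limit $M<M_*$.

**Theorem 4.** *There is a smooth $f$ with $f_m<0$, equal to $1-2m/r$ whenever $m/r^3$ is below a fixed threshold, for which (1) has a smoothly stable static dust ball of every mass $M>0$. All small smooth perturbations of these balls are static in discrete time, with one time quantum $\tau_0$ independent of $M$.*

*Proof.* Let $0\le\theta\le1$ be a smooth cutoff, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. We modify the Hayward theory three times.

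*Einstein gravity at low density.* Define $\psi$ by $\psi(0)=0$, $\psi'(0)=1$ and

$$\psi''=\lambda\,[1-\theta(s/\delta)]\,\psi_H'',$$

where $\lambda$ is fixed by $\psi'(\infty)=0$. Then (A) holds, and $\psi=s$ for $s\le\delta$. For $s\ge2\delta$ we have $\psi=\lambda\psi_H+\beta$, where $\lambda\to1$ and the constant $\beta\to0$ as $\delta\to0$.

The critical points of $V$ correspond to the zeros of $3s\psi'-2\psi$. Take $\delta$ small. There is no zero in $0<s\le1/10$, because $\psi'>2/3$ and $\psi\le s$ there. For $s\ge1/10$,

$$3s\psi'-2\psi=\lambda\,\frac{s(1-2s)}{(1+s)^2}-2\beta,$$

which has exactly one zero, and that zero is simple. So (B) holds.

*A constant period.* Let $Q$ be the quadratic Taylor polynomial of $V$ at $x_*$. Replace $V$ by

$$V+\theta\big((x-x_*)/\delta'\big)\,(Q-V).$$

The change is $O(\delta')$ in $C^2$. For small $\delta'$ it is supported where $\psi'>0$, $\psi''<0$ and $V''>0$ hold strictly, so (A) and (B) persist.

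Small oscillations are now exactly harmonic, with period $\tau_0=2\pi\sqrt{2/V''(x_*)}$. By Theorem 3, every static ball with $M<M_*$ is smoothly stable. Call the resulting metric function $f^0$.

*All masses.* Choose a smooth function $\gamma$ with $\gamma'>0$, $\gamma<M_*/2$, and $\gamma(m)=m$ for $m\le M_*/4$. Put $r_1=x_*y(M_*)$. Choose a smooth $\zeta(r)\in[0,1]$ that vanishes for $r\le r_1$ and equals 1 for $r\ge2r_1$. Define

$$f(r,m)=f^0\big(r,\ [1-\zeta(r)]\,\gamma(m)+\zeta(r)\,m\big).\tag{22}$$

Then $f_m<0$. Also $f=1-2m/r$ whenever $2m/r^3\le\min\{\delta,\ M_*/(16r_1^3)\}$.

In the region $r<r_1$, the fields $(g_{AB},r,m,\rho)$ solve the dust equations for $f$ exactly when $(g_{AB},r,\gamma(m),\gamma'(m)\rho)$ solve them for $f^0$. This follows from (1) and the constancy of $m$ along the flow.

The static ball of $f^0$ with mass $\gamma(M)$ has radius below $2^{-1/3}r_1$, so its small perturbations stay in $r<r_1$. It therefore gives a smoothly stable static ball of mass $M$ for $f$, with the same $\tau_0$. The junction to the vacuum of mass $M$ is made as for (15). ∎

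With units restored, $\tau_0$ can be taken arbitrarily close to $2\sqrt3\,\pi$ times the light crossing time of $\ell$. It is of the order of the Planck time when $\ell$ is the Planck length. The radii of these balls are at most of order $\ell$, and the heavy ones lie inside the horizons of their exterior metric.

## 5. Conclusion

A fundamental length in the field equations does resist the collapse of dust, with no assumption of homogeneity. We have shown that:

a) Every bound dust ball has a continuation through all its shell crossings for all advanced time, and its mean density stays bounded.

b) The static ball is the unique state of greatest rest mass at its gravitational mass. It is nonlinearly stable throughout its range of existence.

c) A bound ball can remain smooth forever only if it is static in a discrete time.

d) There is a theory, equal to Einstein gravity at low mean density, with smoothly stable static balls of every mass and a single time quantum.

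These results concern spherical dust in continuum field equations, and they do not establish a lattice structure of space-time. The weak solutions model inelastic collisions and may contain thin shells of distributional curvature. We have not proved that they are unique, although the bounds (13), (17) and (18) hold for all of them. When a black hole forms, Theorem 1 covers its interior at finite advanced time and says nothing about extensions beyond $v=\infty$.
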